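\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cmtip,all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_{\mathrm m}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Zcyc}{\mathrm{Z}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\et}{\textup{\'et}}

\begin{document}

\title[The restriction isomorphism via supports in curves]
{The restriction isomorphism for relative zero-cycles via supports in curves}
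\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerz, Esnault and Wittenberg compared the Chow group of one-cycles on a
regular projective scheme over an excellent henselian discrete valuation ring
with the motivic cohomology of its simple normal crossings special fiber, for
finite coefficients prime to the residue characteristic. We give a short proof
of their theorem. It treats all cases at once, and it needs none of the
additional hypotheses under which they construct the restriction map.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A$ is an excellent henselian discrete valuation ring whose residue
field $k$ is perfect, and $p$ is the exponential characteristic of $k$. We fix
a connected regular scheme $X$, flat and projective over $A$, and we assume
that its reduced special fiber $Y$ has simple normal crossings. We put
$d=\dim Y$, and we write $U$ for the smooth locus of $Y$ and $D$ for its
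reduced complement. The coefficient ring is $\Lambda=\Z/m\Z$, where $m$ is
prime to $p$.

\smallskip

Write $H^{i,j}(Y)=H^i(Y_{\rm cdh},\Lambda(j))$ for motivic cohomology in the
sense of \cite{SV00}. By purity, a closed point $y\in U$ has a class in
$H^{2d,d}_y(Y)\cong\Lambda$. These classes define a homomorphism
\[
\cl:\Zcyc_0(U)_\Lambda\to H^{2d,d}(Y).
\]
Let $\Zcyc_1^g(X)\subset\Zcyc_1(X)$ be spanned by the integral curves $Z$ that
are flat over $A$ and disjoint from $D$. It maps to $\CH_1(X)$ by the canonical
map $\sigma$, and to $\Zcyc_0(U)$ by $\tilde\rho:[Z]\mapsto[Z\cap Y]$.

\begin{thm}\label{thm.main}
There is exactly one homomorphism $\rho$ for which the square
\[
\xymatrix{
\Zcyc_1^g(X)_\Lambda \ar[r]^{\tilde\rho} \ar[d]_{\sigma} &
\Zcyc_0(U)_\Lambda \ar[d]^{\cl} \\
\CH_1(X)_\Lambda \ar[r]_-{\rho} & H^{2d,d}(Y)
}
\]
commutes, and $\rho$ is an isomorphism.
\end{thm}

This contains both parts of the main theorem of Kerz--Esnault--Wittenberg
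\cite[Thm.~1.1]{KEW16}, which builds on work of Saito--Sato \cite{SS10} and
Bloch \cite[App.]{EW16}. In \cite{KEW16}, the map $\rho$ is shown to be
bijective whenever it exists. It is constructed when $k$ is finite or
algebraically closed, when $m$ is prime to $(d-1)!$, when $A$ contains a field,
and when $X$ is smooth over~$A$. Depending on the case, the construction
appeals to the Kato conjecture, to Riemann--Roch, or to the Gersten conjecture
for Milnor $K$-theory.

\smallskip

Binda--Krishna later defined the inverse map on the Chow group of Levine--Weibel
\cite{LW85} for an arbitrary special fiber \cite{BK21}, and compared this group
with motivic cohomology \cite{BK22}. For $d=2$, Krishna--Rathore \cite{KR26}
obtain $\rho$ from a Bloch formula on $X$. L\"uders \cite[Rmk.~1.4]{Lud26}
points out that $\rho$ would exist in general if the Gersten conjecture for
\'etale cohomology were known on $X$. We know of no earlier unconditional
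construction.

\smallskip

As in \cite{KEW16}, we lift closed points of $U$ to $X$ and obtain a surjection
$\gamma:\Zcyc_0(U)_\Lambda\to\CH_1(X)_\Lambda$. Let
$\sR\subset\Zcyc_0(U)_\Lambda$ be generated by differences of zero-dimensional
complete intersections, as in Section~\ref{sec.ci}. The theorem comes down to
three inclusions
\begin{equation}\label{eq.three}
\sR\subset\ker(\gamma),\qquad
\ker(\cl)\subset\sR,\qquad
\ker(\gamma)\subset\ker(\cl).
\end{equation}
The first holds because homogeneous polynomials lift from $k$ to $A$
(Section~\ref{sec.lift}). The second follows from motivic duality and one cup
product computation (Section~\ref{sec.motive}). The third, which amounts to the
existence of $\rho$, is the main new point (Section~\ref{sec.etale}). A
rational equivalence between one-cycles on $X$ can be moved so that it meets
$Y$ in a curve, and the \'etale realization is injective on $H^{2d,d}$
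\emph{with supports in a curve}, whatever the field $k$.

\smallskip

Several ideas are taken from \cite{KEW16}: the reduction of the lifting problem
to Kummer theory on a relative curve, Bloch's device for making a one-cycle
regular, the exact sequence \eqref{eq.pres} with the two kinds of relations it
produces, and the use of \'etale cycle classes, which appear there without
supports when $k$ is finite or algebraically closed. Relations carried by
local complete intersection curves go back to \cite{LW85}, and they are lifted
to $X$ in \cite{BK21}.

\smallskip

The proof requires no Bertini theorem, no blow-up, no extension of $k$ and no
induction on $d$, and none of the three results used in the case-by-case
construction of $\rho$. Its deep inputs are general theorems on which
\cite{KEW16} also relies: the moving lemma of Gabber--Liu--Lorenzini, duality
for motives, absolute purity, and the Beilinson--Lichtenbaum comparison. The
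last two serve there for special residue fields, and here for all of them. We
state these results where they are used.

\smallskip

If $d=0$, then $X$ is the spectrum of a discrete valuation ring and the theorem
is trivial. We assume from now on that $d\ge1$.

\section{Complete intersection relations on $Y$}\label{sec.ci}

Fix an embedding $X\subset\PP^N_A$. A \emph{form} is a homogeneous polynomial
of positive degree over $k$. A \emph{complete intersection curve} is a
one-dimensional subscheme
\[
T=Y\cap V(s_1,\dots,s_{d-1}),
\]
where the $s_i$ are forms, such that $T\cap D$ is finite. It is Cohen--Macaulay
of pure dimension one, but it may be reducible or nonreduced. A form $s$ is
\emph{admissible} for $T$ if $T\cap V(s)$ is finite and contained in $U$. For
admissible forms $s,s'$ of the same degree we put
\[
\Div_T(s/s')=[T\cap V(s)]-[T\cap V(s')]\in\Zcyc_0(U).
\]
If $[T]=\sum e_i[T_i]$, this cycle equals $\sum e_i\,\Div_{T_i}(s/s')$
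\cite[Lem.~1.7.2]{Ful84}. We let $\sR\subset\Zcyc_0(U)_\Lambda$ be the
submodule generated by all these cycles.

We use freely that a form of large degree can be given arbitrary values at
finitely many closed points of $\PP^N_k$.

\begin{lem}\label{lem.ci}
Let $x$ and $R$ be as in one of the following cases:
\begin{itemize}
\item[(i)] $x$ is the generic point of an integral curve in $U$, and
$R=\sO_{Y,x}$;
\item[(ii)] $x$ is a closed point of the smooth locus $D^\sm$, and
$R=\sO_{D,x}$.
\end{itemize}
Then there is a complete intersection curve whose equations
$s_1,\dots,s_{d-1}$ generate the maximal ideal $\fm$ of $R$.
\end{lem}

\begin{proof}
The ring $R$ is regular of dimension $d-1$. The closure $E$ of $x$ in $Y$ has
dimension at most one, and $E\cap D$ is finite. Let $\sI$ be the ideal sheaf of
$E$ in $\PP^N_k$.

Let $1\le i\le d-1$. Suppose that $s_1,\dots,s_{i-1}$ vanish on $E$, are
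linearly independent in $\fm/\fm^2$, and cut both $Y$ and $D$ in codimension
$i-1$. The irreducible components of these two intersections have dimension at
least two and at least one, respectively, so each has a closed point outside
$E$. Let $\Sigma$ be the finite set of points so chosen. For $n\gg0$, the
surjection $\sI(n)\to(\sI/\sI^2)(n)\oplus\sO_\Sigma(n)$ is onto on global
sections and $(\sI/\sI^2)(n)$ is globally generated. As $\sI_x$ surjects onto
$\fm$, some section $s_i$ of $\sI(n)$ vanishes nowhere on $\Sigma$ and is
independent of $s_1,\dots,s_{i-1}$ in $\fm/\fm^2$. Then $s_1,\dots,s_i$ cut $Y$
and $D$ in codimension $i$, and we can continue.
\end{proof}

\begin{lem}\label{lem.suslin}
Let $C\subset Y$ be an integral closed curve not contained in $D$. Let
$g\in k(C)^\times$ take the value $1$ at all points of the normalization of $C$
above $D$. Then $\Div_C(g)\in\sR$.
\end{lem}

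\begin{proof}
By Lemma~\ref{lem.ci}(i), $C$ is a component of multiplicity one of a complete
intersection curve $T$. Let $\tilde T$ be the normalization of $T_\red$ and let
$\tilde F\subset\tilde T$ be the finite set of points above $D$. Since
$\tilde T\to T_\red$ is finite and birational, there is an $r\ge1$ with the
following property: a rational function congruent to $1$ modulo $\fm_z^r$ at
all $z\in\tilde F$ is a unit on $T_\red$ along $T\cap D$.

As $m$ is invertible in $k$, Hensel's lemma and weak approximation provide
$h\in k(C)^\times$ such that $gh^{-m}$ satisfies these congruences at the
points of $\tilde F$ on the normalization of $C$. In particular $\Div_C(h)$ is
supported in $U$. Let $g'$ be equal to $gh^{-m}$ on $C$ and to $1$ on the other
components of $T_\red$. It is a unit along $T\cap D$.

Choose an admissible form $s_0$ that vanishes at the finitely many points of
$T_\red$ where $g'$ is not regular. Then $g'=s/s_0^j$ for some form $s$ and
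some $j\ge1$. The form $s$ is admissible, and
\[
\Div_T(s/s_0^j)=\Div_C(g)-m\,\Div_C(h).\qedhere
\]
\end{proof}

\section{Moving away from the special fiber}\label{sec.move}

An integral closed subscheme $W\subset X$ is \emph{vertical} if it lies in $Y$,
and \emph{horizontal} otherwise. In the second case
$\dim(W\cap Y)=\dim W-1$. The words curve and surface refer to Krull dimension.
A horizontal curve is finite over the henselian ring $A$, so it has a single
closed point. For cycles on schemes over $A$ we refer to \cite[20.1]{Ful84}.

We use two known results. The first is the moving lemma
\cite[Thm.~2.3]{GLL13}: if $F\subset Y$ is closed and nowhere dense, every
horizontal curve is rationally equivalent on $X$ to a linear combination of
horizontal curves disjoint from $F$. The second is reciprocity for tame
symbols \cite[Prop.~1]{Kat86}: for nonzero rational functions $a,b$ on a normal
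integral excellent scheme, one has the equality of cycles
\begin{equation}\label{eq.tame}
\sum_E \Div_E(\partial_E\{a,b\})=0,
\end{equation}
where $E$ runs over the prime divisors and $\partial_E$ is the tame symbol.

\begin{lem}\label{lem.move}
\leavevmode
\begin{itemize}
\item[(i)] The map $\sigma:\Zcyc_1^g(X)\to\CH_1(X)$ is surjective.
\item[(ii)] A one-cycle rationally equivalent to zero on $X$ is a sum of
divisors of rational functions on horizontal surfaces.
\end{itemize}
\end{lem}

\begin{proof}
Let $V$ be a vertical curve or surface, with generic point $v$. Choose regular
parameters $t_1,\dots,t_n$ of $\sO_{X,v}$ such that $Y$ is defined by the
product of some of them. The equations $t_1=\dots=t_n$ define a discrete
valuation ring in which this product is nonzero. The closure of its spectrum in
$X$ is therefore horizontal, of dimension $\dim V+1$, and regular at $v$. Let
$V'$ be its normalization, which is finite over $X$.

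The special fiber of $V'$ has finitely many components $E_0,\dots,E_l$. One of
them, say $E_0$, maps birationally onto $V$. All prime divisors of $V'$ other
than the $E_i$ have horizontal image in $X$. By weak approximation, there is a
rational function $a$ on $V'$ of valuation $1$ along $E_0$ and $0$ along
$E_1,\dots,E_l$.

If $V$ is a curve, the push-forward of $\Div(a)$ is the sum of $[V]$ and of a
combination of horizontal curves. Together with the moving lemma for $F=D$,
this proves (i).

If $V$ is a surface and $f\in k(V)^\times$, choose $b$ of valuation $0$ along
all the $E_i$, with residue $f$ on $E_0$. The tame symbol of $\{a,b\}$ is
$f^{\pm1}$ along $E_0$ and $1$ along $E_1,\dots,E_l$. Push \eqref{eq.tame}
forward to $X$. Since the push-forward of the divisor of a function is the
divisor of its norm, this expresses $\Div_V(f)$ as a sum of divisors of
functions on horizontal surfaces, whence (ii).
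\end{proof}

\section{The lifting map $\gamma$}\label{sec.lift}

Let $y\in U$ be a closed point and let $t\in\sO_{X,y}$ be an equation for $Y$.
A \emph{lift} of $y$ is a horizontal curve $L$ such that the scheme $L\cap Y$
is the reduced point $y$. Equivalently,
$L=\Spec\sO_{X,y}/(a_1,\dots,a_d)$, where $t,a_1,\dots,a_d$ is a regular system
of parameters. In particular lifts exist and are regular.

The next statement is equivalent to \cite[Prop.~4.1]{KEW16}. The proof below
uses that two regular curves through $y$ lie on a surface which is regular at
$y$, and that the singularities of this surface elsewhere do not matter.

\begin{prop}\label{prop.lift}
Let $Z$ be a horizontal curve with closed point $y\in U$, and write
$[Z\cap Y]=n[y]$. For every lift $L$ of $y$, one has $[Z]=n[L]$ in
$\CH_1(X)_\Lambda$.
\end{prop}

\begin{proof}
Suppose first that $Z$ is regular. We may assume $Z\ne L$. Number the equations
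$a_1,\dots,a_d$ of $L$ so that $a_d$ has the smallest valuation in the discrete
valuation ring $\sO_{Z,y}$. This ring is a quotient of $\sO_{X,y}$. So after
subtracting multiples of $a_d$, we may assume that $a_1,\dots,a_{d-1}$ vanish
on $Z$.

Let $W\subset X$ be the closure of $\Spec\sO_{X,y}/(a_1,\dots,a_{d-1})$. It is
a horizontal surface containing $Z$ and $L$, and both $W$ and $W\cap Y$ are
regular at $y$. Hence $Z$ and $L$ are Cartier divisors on $W$, and they
restrict to the Cartier divisors $ny$ and $y$ on $W\cap Y$. Thus
$\sO_W(Z-nL)$ is trivial on $W\cap Y$. The Kummer sequence and proper base
change give
\[
\Pic(W)_\Lambda\hookrightarrow H^2(W_\et,\mu_m)
\xrightarrow{\sim}H^2((W\cap Y)_\et,\mu_m).
\]
So $\sO_W(Z-nL)$ is divisible by $m$ in $\Pic(W)$, and $[Z]-n[L]$ is divisible
by $m$ in $\CH_1(W)$, hence in $\CH_1(X)$.

For the general case we follow Bloch \cite[App.]{EW16}. The normalization
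$\bar Z$ of $Z$ is finite over $X$, so it embeds over $X$ into some $\PP^M_X$.
This scheme satisfies the same hypotheses as $X$. Let $\bar y$ be the closed
point of $\bar Z$, let $\bar n$ be the valuation of $t$ on $\bar Z$, and let
$f=[k(\bar y):k(y)]$, so that $n=f\bar n$. Choose a lift $\bar L$ of $\bar y$
inside $\PP^M_L$. It is also a lift of $\bar y$ in $\PP^M_X$, and it has degree
$f$ over $L$, as its fiber over $y$ is $\bar y$. By the regular case,
$[\bar Z]=\bar n[\bar L]$ in $\CH_1(\PP^M_X)_\Lambda$. Pushing forward to $X$
gives $[Z]=\bar nf[L]=n[L]$.
\end{proof}

Sending a point to the class of any of its lifts therefore defines a
homomorphism
\begin{equation}\label{eq.gamma}
\gamma:\Zcyc_0(U)_\Lambda\to\CH_1(X)_\Lambda
\qquad\text{with}\qquad
\gamma\circ\tilde\rho=\sigma .
\end{equation}

\begin{prop}\label{prop.first}
The map $\gamma$ is surjective, and $\sR\subset\ker(\gamma)$.
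\end{prop}

\begin{proof}
Surjectivity follows from \eqref{eq.gamma} and Lemma~\ref{lem.move}(i).

Consider a generator $\Div_T(s/s')$ of $\sR$. Lift $s_1,\dots,s_{d-1},s,s'$
arbitrarily to homogeneous polynomials
$\hat s_1,\dots,\hat s_{d-1},\hat s,\hat s'$ over $A$, and put
\[
W=X\cap V(\hat s_1,\dots,\hat s_{d-1}),\qquad
Z=W\cap V(\hat s),\qquad Z'=W\cap V(\hat s').
\]
As $W\cap Y=T$, the scheme $W$ has pure dimension two. At a point $y$ of the
finite set $Z\cap Y\subset U$, the sequence
$\hat s_1,\dots,\hat s_{d-1},\hat s,t$ is a system of parameters of
$\sO_{X,y}$, hence a regular sequence. So $Z$ is a Cartier divisor on $W$ and
$Z\cap Y$ is a Cartier divisor on $Z$. It follows that $[Z]\in\Zcyc_1^g(X)$ and
that $\tilde\rho[Z]=[T\cap V(s)]$ \cite[Lem.~1.7.2]{Ful84}. The same holds for
$Z'$ and $s'$. The divisors $Z$ and $Z'$ are linearly equivalent on $W$, so
\eqref{eq.gamma} gives
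\[
\gamma(\Div_T(s/s'))=\sigma([Z]-[Z'])=0.\qedhere
\]
\end{proof}

\section{The kernel of the motivic cycle map}\label{sec.motive}

For an open or closed subscheme $B$ of a $k$-variety $P$, we write
$H^{i,j}(P,B)$ for relative motivic cohomology, and we put
$H^{i,j}_Z(P)=H^{i,j}(P,P\setminus Z)$ for $Z$ closed. We use the usual
formalism of long exact sequences, cup products and Nisnevich excision
\cite{SV00}, \cite{MVW}. A unit $g$ has a class $(g)\in H^{1,1}$. On a smooth
variety, the boundary of $(g)$ is up to sign the class of $\Div(g)$, and the
cup product of the classes with supports of properly intersecting divisors is
the class of their intersection cycle.

If $P$ is smooth of dimension $e$ at a closed point $y$, there are purity
isomorphisms
\[
\iota_y:H^{n,n}(y)\xrightarrow{\sim}H^{2e+n,e+n}_y(P).
\]
For $n=1$ the source is $k(y)^\times\otimes\Lambda$, and
$\iota_y(g(y))=(g)\cup\iota_y(1)$ for every unit $g$ at $y$. We keep the
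notation $\iota_y$ after forgetting the support.

We need the following known facts. Here $M(V)$ is the motive of $V$ in
Voevodsky's category with $\Lambda$-coefficients.

\begin{itemize}
\item[(a)] (Cohomological dimension \cite[App.]{SV00}.) One has $H^{i,j}(P)=0$
for $i>j+\dim P$.

\item[(b)] (Duality \cite[Prop.~4.1.5, Thm.~4.3.7]{Voe00},
\cite[Sec.~5.5]{Kel13}, \cite{CD15}.) Let $P$ be projective and let
$B\subset P$ be closed, with $V=P\setminus B$ smooth of pure dimension $e$. For
$n\ge0$ there is an isomorphism
\[
\Hom(\Lambda,M(V)(n)[n])\cong H^{2e+n,e+n}(P,B),
\]
under which push-forward from a closed point $y\in V$ becomes $\iota_y$.

\item[(c)] (Suslin homology \cite[Prop.~14.18]{MVW}, \cite[Thm.~5.1]{Sch07}.)
For $V$ smooth, $h_0^S(V)=\Hom(\Lambda,M(V))$ is the quotient of
$\Zcyc_0(V)_\Lambda$ by the cycles $\Div_C(g)$. Here $C\subset V$ is an
integral closed curve, and $g\in k(C)^\times$ takes the value $1$ at the points
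at infinity of the regular projective model of $C$.
\end{itemize}

In the language of \cite{CD15}, statement (b) is the combination of
$M(V)=f_!f^!\Lambda$ and $f^!\Lambda=\Lambda(e)[2e]$ for $f:V\to\Spec k$. Both
maps attached to $i:y\to V$ are then induced by the counit
$i_*i^!\to\mathrm{id}$.

By (a) and (b), the long exact sequence of the pair $(Y,D)$ contains
\begin{equation}\label{eq.pres}
H^{2d-1,d}(D)\xrightarrow{\delta}h_0^S(U)\to H^{2d,d}(Y)\to0,
\end{equation}
and the second map is induced by $\cl$.

\begin{lem}\label{lem.gen}
The group $H^{2d-1,d}(D)$ is generated by the classes $\iota_y(a)$, where $y$
is a closed point of $D^\sm$ and $a\in k(y)^\times$.
\end{lem}

\begin{proof}
Put $V=D^\sm$. As $\dim(D\setminus V)\le d-2$, facts (a) and (b) show that
$\Hom(\Lambda,M(V)(1)[1])$ surjects onto $H^{2d-1,d}(D)$. The former group is a
direct summand of $h_0^S(V\times\Gm)$, naturally in $V$. Finally,
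$h_0^S(V\times\Gm)$ is generated by closed points, and each of them lies on
$y\times\Gm$ for some closed point $y\in V$.
\end{proof}

\begin{lem}\label{lem.bound}
For $y$ and $a$ as in Lemma~\ref{lem.gen}, the class
$\delta(\iota_y(a))\in h_0^S(U)$ is represented by an element of $\sR$.
\end{lem}

\begin{proof}
Let $T$ be given by Lemma~\ref{lem.ci}(ii) for the point $y$. Choose admissible
forms $s,s'$ of the same degree such that $g=s/s'$ takes the value $a$ at $y$
and the value $1$ at the other points of $T\cap D$. The set $S=T\cap V(ss')$ is
finite and contained in $U$.

Let $\theta\in H_T^{2d-2,d-1}(Y)$ be the pull-back of the product of the
classes with supports of the hypersurfaces $V(s_i)\subset\PP^N_k$. Since $g$ is
a unit on an open neighborhood of $T\setminus S$ in $Y$, excision allows us to
form
\[
\xi=(g)\cup\theta\in H^{2d-1,d}_{T\setminus S}(Y\setminus S).
\]
The inclusion $D\subset Y\setminus S$ gives a commutative square
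\[
\xymatrix{
H^{2d-1,d}(Y\setminus S)\ar[r]^-{\partial}\ar[d] &
H^{2d,d}_S(Y)=\Zcyc_0(S)_\Lambda\ar[d]\\
H^{2d-1,d}(D)\ar[r]^-{\delta} & H^{2d,d}(Y,D)=h_0^S(U).
}
\]
We follow the image of $\xi$ along both paths. The class
$\partial\xi=\partial(g)\cup\theta$ can be computed on the smooth variety $U$,
where it equals
\[
\pm\big([T\cap V(s)]-[T\cap V(s')]\big)=\pm\Div_T(s/s').
\]
The restriction of $\xi$ to $D$ has one component in $H_x^{2d-1,d}(D)$ for each
$x\in T\cap D$. At $y$, the $s_i$ are regular parameters of $D$, so the
component is $(g)\cup\iota_y(1)=\iota_y(a)$. At $x\ne y$ we have $g(x)=1$, so
$g$ is an $m$-th power on a Nisnevich neighborhood of $x$, and the component
vanishes by excision. Hence $\delta(\iota_y(a))=\pm\Div_T(s/s')$ in $h_0^S(U)$.
\end{proof}

\begin{prop}\label{prop.second}
The map $\cl$ is surjective, and $\ker(\cl)\subset\sR$.
\end{prop}

\begin{proof}
Surjectivity is part of \eqref{eq.pres}. By the same sequence and
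Lemmas~\ref{lem.gen} and~\ref{lem.bound}, an element of $\ker(\cl)$ is
congruent modulo $\sR$ to a cycle whose class in $h_0^S(U)$ is zero. Such a
cycle lies in $\sR$ by (c) and Lemma~\ref{lem.suslin}.
\end{proof}

\section{\'Etale realization with supports in a curve}\label{sec.etale}

Let $\epsilon$ be the change of sites from the \'etale to the Zariski topology
on smooth $k$-schemes. The \'etale realization is a morphism
$\Lambda(d)\to R\epsilon_*\mu_m^{\otimes d}$ \cite[Lec.~10]{MVW}, and it is
compatible with cycle classes. Let $Q$ be its cone. We use three more known
facts.

\begin{itemize}
\item[(d)] (Beilinson--Lichtenbaum comparison \cite{SV00}, \cite{Voe11}.) The
realization identifies $\Lambda(d)$ with
$\tau_{\le d}R\epsilon_*\mu_m^{\otimes d}$. Thus
$Q=\tau_{>d}R\epsilon_*\mu_m^{\otimes d}$.

\item[(e)] (Bloch--Ogus \cite[Thm.~4.2]{BO74}.) On a smooth $k$-variety, the
sheaf $R^b\epsilon_*\mu_m^{\otimes d}$ has a flasque resolution whose term of
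degree $a$ is a direct sum of sheaves pushed forward from points of
codimension $a$.

\item[(f)] (Cycle classes with supports \cite[\S1]{SS10}.) For every closed
subset $W\subset X$, the \'etale cycle class induces a homomorphism
\[
\CH_1(W)_\Lambda\to H^{2d}_W(X_\et,\mu_m^{\otimes d}).
\]
The class of a regular curve cut out by $d$ equations in an open neighborhood
is the product of the classes of the corresponding divisors \cite[\S1]{Fuj02}.
\end{itemize}

The first assertion of (f) is a consequence of Gabber's absolute purity theorem
\cite{Fuj02} and of the identification of the boundary maps of localization
sequences with residue maps, for which see also \cite{JSS14}.

\smallskip

Let $Y_1,\dots,Y_r$ be the irreducible components of $Y$. If
$I\subset\{1,\dots,r\}$ has $c+1$ elements, $Y_I=\bigcap_{i\in I}Y_i$ is empty
or smooth of pure dimension $d-c$. Both cdh and \'etale cohomology satisfy
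descent for finite closed coverings. So for $T\subset Y$ closed, and in either
theory, $R\Gamma_T(Y)$ is the total complex of
\begin{equation}\label{eq.cech}
\bigoplus_{|I|=1}R\Gamma_{T\cap Y_I}(Y_I)\to
\bigoplus_{|I|=2}R\Gamma_{T\cap Y_I}(Y_I)\to\cdots.
\end{equation}
On the smooth varieties $Y_I$, motivic cohomology can be computed in the
Zariski topology. The realization therefore induces a map
\[
r_T:H^{2d,d}_T(Y)\to H^{2d}_T(Y_\et,\mu_m^{\otimes d}).
\]
It is compatible with enlarging $T$, and for $T\subset U$ it is the realization
map of the smooth variety $U$. In particular, it sends the motivic class of a
closed point of $T\cap U$ to its \'etale class.

\begin{prop}\label{prop.inj}
If $\dim T\le1$, then $r_T$ is injective.
\end{prop}

\begin{proof}
Let $Z$ be closed of codimension at least $q$ in a smooth variety $V$. By (e),
$H^a_Z(V,R^b\epsilon_*\mu_m^{\otimes d})=0$ for $a<q$. By (d), it follows that
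\[
H^n_Z(V,Q)=0\qquad\text{for }n\le d+q.
\]
For $|I|=c+1$, the subset $T\cap Y_I$ has codimension at least $d-c-1$ in
$Y_I$. Hence
\[
H^n_{T\cap Y_I}(Y_I,Q)=0\qquad\text{for }n+c\le 2d-1.
\]
So the total complex of \eqref{eq.cech} with coefficients in $Q$ has no
cohomology in degree $2d-1$. This cohomology group surjects onto $\ker(r_T)$.
\end{proof}

\begin{prop}\label{prop.third}
One has $\ker(\gamma)\subset\ker(\cl)$.
\end{prop}

\begin{proof}
Let $\alpha=\sum n_i[y_i]\in\Zcyc_0(U)$ satisfy $\gamma(\alpha)=0$, and let
$L_i$ be a lift of $y_i$. By Lemma~\ref{lem.move}(ii), there is an equality of
one-cycles
\[
\sum_i n_i[L_i]=mz+\sum_j\Div_{W_j}(f_j),
\]
where $z\in\Zcyc_1(X)$ and the $W_j$ are horizontal surfaces. Let $W$ be the
union of the $L_i$, the $W_j$ and the support of $z$. Then $T=W\cap Y$ has
dimension at most one.

The cycle $\sum n_i[L_i]$ vanishes in $\CH_1(W)_\Lambda$, so by (f) its \'etale
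class with supports in $W$ is zero. Apply the pull-back
\[
H^{2d}_W(X_\et,\mu_m^{\otimes d})\to H^{2d}_T(Y_\et,\mu_m^{\otimes d}).
\]
It sends the class of $L_i$ to the class of $y_i$, because the $d$ equations of
$L_i$ restrict to regular parameters of $Y$ at $y_i$. Thus the \'etale class of
$\alpha$ with supports in $T$ is zero. By Proposition~\ref{prop.inj}, the class
of $\alpha$ in $H^{2d,d}_T(Y)$ is zero as well. Forgetting the support gives
$\cl(\alpha)=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}

Propositions~\ref{prop.first}, \ref{prop.second} and~\ref{prop.third} show that
$\gamma$ and $\cl$ are surjective and establish the inclusions
\eqref{eq.three}. Both maps therefore have kernel $\sR$, and they induce
isomorphisms
\[
\CH_1(X)_\Lambda\xleftarrow{\ \sim\ }\Zcyc_0(U)_\Lambda/\sR
\xrightarrow{\ \sim\ }H^{2d,d}(Y).
\]
Let $\rho$ be the resulting isomorphism from left to right, so that
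$\rho\circ\gamma=\cl$. By \eqref{eq.gamma},
\[
\rho\circ\sigma=\rho\circ\gamma\circ\tilde\rho=\cl\circ\tilde\rho .
\]
No other homomorphism has this property, since $\sigma$ is surjective by
Lemma~\ref{lem.move}(i). \qed

\section{Open problems}

It is expected in \cite{KEW16} that $\rho$ exists for every coefficient ring;
see \cite{KR26} for $d=2$. We have treated only finite coefficients prime to
$p$, and the conjectures of \cite[\S10]{KEW16} on $p$-primary coefficients and
on higher zero-cycles are not addressed here. Nor does the argument of
Section~\ref{sec.etale} construct restriction maps for cycles of positive
relative dimension. Their rational equivalences meet $Y$ in dimension at least
two, and the estimate in the proof of Proposition~\ref{prop.inj} would have to
be replaced by one in the corresponding weight.

\begin{thebibliography}{KEW16}

\bibitem[BK21]{BK21} Binda, F., Krishna, A.: {\it Rigidity for relative
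$0$-cycles}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 22} (2021);
arXiv:1802.00165.

\bibitem[BK22]{BK22} Binda, F., Krishna, A.: {\it Zero-cycle groups on
algebraic varieties}, J. \'Ec. polytech. Math. {\bf 9} (2022), 281--325.

\bibitem[BO74]{BO74} Bloch, S., Ogus, A.: {\it Gersten's conjecture and the
homology of schemes}, Ann. Sci. ENS (4) {\bf 7} (1974), 181--201.

\bibitem[CD15]{CD15} Cisinski, D.-C., D\'eglise, F.: {\it Integral mixed
motives in equal characteristic}, Doc. Math., Extra Volume Merkurjev (2015),
145--194.

\bibitem[EW16]{EW16} Esnault, H., Wittenberg, O.: {\it On the cycle class map
for zero-cycles over local fields}, with an appendix by S.~Bloch, Ann. Sci. ENS
(4) {\bf 49} (2016), 483--520.

\bibitem[Fuj02]{Fuj02} Fujiwara, K.: {\it A proof of the absolute purity
conjecture (after Gabber)}, in Algebraic geometry 2000, Azumino, Adv. Stud.
Pure Math. {\bf 36} (2002), 153--183.

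\bibitem[Ful84]{Ful84} Fulton, W.: {\it Intersection theory}, Springer (1984).

\bibitem[GLL13]{GLL13} Gabber, O., Liu, Q., Lorenzini, D.: {\it The index of an
algebraic variety}, Invent. math. {\bf 192} (2013), 567--626.

\bibitem[JSS14]{JSS14} Jannsen, U., Saito, S., Sato, K.: {\it \'Etale duality
for constructible sheaves on arithmetic schemes}, J. reine angew. Math.
{\bf 688} (2014), 1--65.

\bibitem[Kat86]{Kat86} Kato, K.: {\it Milnor $K$-theory and the Chow group of
zero cycles}, Contemp. Math. {\bf 55}, Part I (1986), 241--253.

\bibitem[Kel13]{Kel13} Kelly, S.: {\it Triangulated categories of motives in
positive characteristic}, thesis, arXiv:1305.5349.

\bibitem[KEW16]{KEW16} Kerz, M., Esnault, H., Wittenberg, O.: {\it A
restriction isomorphism for cycles of relative dimension zero}, Camb. J. Math.
{\bf 4} (2016), 163--196.

\bibitem[KR26]{KR26} Krishna, A., Rathore, J.: {\it Unramified cohomology and
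Brauer--Manin pairing}, preprint (2026), arXiv:2609.09127.

\bibitem[LW85]{LW85} Levine, M., Weibel, C.: {\it Zero cycles and complete
intersections on singular varieties}, J. reine angew. Math. {\bf 359} (1985),
106--120.

\bibitem[L\"ud26]{Lud26} L\"uders, M.: {\it Bloch--Ogus theory for smooth and
semi-stable schemes in mixed characteristic}, \'Epijournal G\'eom. Alg\'ebrique
{\bf 10} (2026), Art.~19.

\bibitem[MVW]{MVW} Mazza, C., Voevodsky, V., Weibel, C.: {\it Lecture notes on
motivic cohomology}, Clay Math. Monogr. {\bf 2}, AMS (2006).

\bibitem[SS10]{SS10} Saito, S., Sato, K.: {\it A finiteness theorem for
zero-cycles over $p$-adic fields}, with an appendix by U.~Jannsen, Ann. of
Math. (2) {\bf 172} (2010), 1593--1639.

\bibitem[Sch07]{Sch07} Schmidt, A.: {\it Singular homology of arithmetic
schemes}, Algebra Number Theory {\bf 1} (2007), 183--222.

\bibitem[SV00]{SV00} Suslin, A., Voevodsky, V.: {\it Bloch--Kato conjecture and
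motivic cohomology with finite coefficients}, in The arithmetic and geometry of
algebraic cycles (Banff, 1998), Kluwer (2000), 117--189.

\bibitem[Voe00]{Voe00} Voevodsky, V.: {\it Triangulated categories of motives
over a field}, in Cycles, transfers, and motivic homology theories, Ann. of
Math. Stud. {\bf 143} (2000), 188--238.

\bibitem[Voe11]{Voe11} Voevodsky, V.: {\it On motivic cohomology with
$\Z/l$-coefficients}, Ann. of Math. (2) {\bf 174} (2011), 401--438.

\end{thebibliography}

\end{document}
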